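\documentclass[abstract=true, DIV=14]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\val}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Fixed-parameter algorithms and hardness for counting linear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the \emph{linear extensions} of an $n$-element poset can be counted in time $k^{2k}n^{\fO(1)}$, where $k$ is the vertex cover number of its cover graph. Earlier algorithms needed time $n^{\fO(k)}$. The problem is also fixed-parameter tractable in the vertex integrity of the cover graph and in the modular width. In contrast, we prove that it is \#W[1]-hard in the treedepth, and hence in the treewidth, of the comparability graph, even for posets of height three. These results answer questions of Eiben, Ganian, Kangas, and Ordyniak (2016). We build on a recent idea of Kozma and Tan, who set aside a large antichain and write the two-sided constraint on each of its elements as a difference of one-sided constraints. We view these differences as the edges of a small multigraph, and show that it suffices to store one number for each of its spanning trees.
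\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{poset} $\cP=(X,\prec)$ is a set $X$ of $n$ elements with an irreflexive and transitive relation $\prec$. A \emph{linear extension} lists $X$ so that $u$ comes before $v$ whenever $u\prec v$. The problem \#LE asks for the number $e(\cP)$ of such lists. This number measures how much is left to learn when partially ordered data are sorted, and it gives the volume of the order polytope~\cite{Sta86}; see~\cite{CP25} for a survey.

Brightwell and Winkler~\cite{BW91} proved that \#LE is \#P-complete, and Dittmer and Pak~\cite{DP20} extended this to posets of height two. For general posets, Oka~\cite{Oka26} recently obtained the running time $\fO(1.791^n)$, and Kozma and Tan~\cite{KT26} obtained $\fO(2.829^n)$ with polynomial space.

Much better bounds hold for sparse posets. Sparsity is usually measured in one of two graphs on $X$. The \emph{comparability graph} (or poset graph) joins $u$ and $v$ if $u\prec v$. The \emph{cover graph} keeps only those edges for which no element lies strictly between $u$ and $v$. The problem takes polynomial time if the cover graph is a tree~\cite{Atk90}, and time $n^{\fO(t)}$ if it has treewidth $t$~\cite{KHNK16,KKS20}. It is natural to ask when the exponent can be made constant. That is, for which parameters $k$ is \#LE \emph{fixed-parameter tractable} (FPT), i.e., solvable in time $f(k)\,n^{\fO(1)}$?

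Eiben, Ganian, Kangas, and Ordyniak~\cite{EGKO19} showed that \#LE is not FPT in the treewidth of the cover graph, unless $\mathrm{FPT}=\mathrm{W}[1]$. The same is known for its pathwidth (see~\cite{AMS26}). They asked whether more restrictive parameters help, naming the treewidth of the comparability graph, and the treedepth and the vertex cover number of either graph. To our knowledge, all five cases have remained open. We settle all five. (They also asked about the width of the poset, which we do not treat.)

\begin{theorem}\label{thm:vc}
If the cover graph of an $n$-element poset $\cP$ has vertex cover number $k$, then $e(\cP)$ can be computed in time $k^{2k}n^{\fO(1)}$.
\end{theorem}

The cover graph is a subgraph of the comparability graph. Theorem~\ref{thm:vc} therefore also holds when $k$ is the vertex cover number of the latter, which is the number of elements outside a largest antichain.

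We start from the approach of Kozma and Tan~\cite{KT26}. They order only the elements outside a largest antichain, after which every antichain element is confined to an interval. They then write ``between $a$ and $b$'' as ``before $b$'' minus ``before $a$'', and expand the product of these differences. The expansion has $2^{\Omega(n)}$ terms in the worst case, even for small $k$. We leave the product unexpanded, and regard its factors as the edges of a multigraph on $k+2$ nodes. A difference telescopes along any path between its endpoints, and differentiation removes an edge from a cut. Together, these two facts give a closed recurrence for the values obtained by deleting a spanning tree, and the number of spanning trees is bounded in terms of $k$.

Recurrences of this kind are classical for hypergeometric integrals, where they are called contiguity relations~\cite{AK11}. The algorithmic obstacle is that they may require a division by zero, and for the instances of \#LE ours does. We avoid this by a perturbation that can be undone by interpolation.

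Theorem~\ref{thm:vc} implies that \#LE is FPT in the \emph{modular width} (Corollary~\ref{cor:mw}). For this parameter, polynomial time was known for each fixed value~\cite[\S\,4.2]{Moh89}; see~\cite{ESS26} for recent work on special cases. With a different recurrence, we can also allow small components outside the deleted set. The corresponding parameter is the \emph{vertex integrity}, a standard intermediate step between vertex cover number and treedepth~\cite{GHKKO22}.

\begin{theorem}\label{thm:vi}
If the cover graph of an $n$-element poset $\cP$ has vertex integrity $k$, then $e(\cP)$ can be computed in time $2^{2^{\fO(k^2)}}n^{\fO(1)}$.
\end{theorem}

\paragraph{The limit of tractability.}
Once the components may have unbounded size, the problem becomes hard, already for stars. The \emph{height} of a poset is the number of elements in a longest chain.

\begin{theorem}\label{thm:hard}
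\#LE is \#W[1]-hard under parameterized Turing reductions when parameterized by the treedepth of the comparability graph. This holds even for posets of height at most three, with the parameter being the number of vertices that must be deleted from the comparability graph to leave a disjoint union of stars.
\end{theorem}

Hardness follows for the treedepth, pathwidth, and treewidth of both graphs. In particular, Theorem~\ref{thm:hard} strengthens the hardness theorem of~\cite{EGKO19}. Together with Theorem~\ref{thm:vi}, its proof also yields a dichotomy for vertex-deletion parameters of the cover graph (Corollary~\ref{cor:dich}).

The reduction (\S\,\ref{sec:hard}) uses the same differences as the algorithm. A single element confined to an interval contributes a difference of two variables, and a star with $s$ elements contributes the difference of their $s$-th powers. Modulo a prime, products of such differences can imitate any power series with constant term one. This is enough to encode the edge set of a graph.

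\section{Preliminaries and the insertion formula}\label{sec:prelim}

We write $\cP[Y]$ for the subposet induced by $Y\subseteq X$, and $[\mathcal C]\in\{0,1\}$ for the truth value of a condition $\mathcal C$. For an integer vector $d$, we write $|d|$ for the sum of its entries and $x^d$ for $\prod_g x_g^{d_g}$.

The \emph{vertex integrity} of a graph is the least $k$ for which there is a vertex set $C$ with $|C|\le k$ and $|C|+|Z|\le k$ for every component $Z$ left after deleting $C$. The \emph{treedepth} is $1$ for a single vertex, and is the maximum over the components for a disconnected graph. For any other graph, it is one more than the least treedepth obtainable by deleting a vertex. Up to an additive constant, each of treewidth, pathwidth, treedepth, vertex integrity, and vertex cover number is at most the next. None of them increases when we pass to a subgraph.

Counting the cliques of size $\kappa$ in a graph is \#W[1]-complete with parameter $\kappa$~\cite{FG04}. A problem to which it reduces is \#W[1]-hard, and is not FPT unless $\mathrm{FPT}=\mathrm{W}[1]$.

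\paragraph{Inserting components into a core.}
Fix a set $C\subseteq X$, which we call the \emph{core} as in~\cite{KT26}. Let $B=X\setminus C$ and $m=|C|+1$. A linear extension $\sigma=(v_1,\dots,v_{m-1})$ of $\cP[C]$ has $m$ \emph{gaps}: gap $g$ lies just before $v_g$, and gap $m$ lies at the end. Let $e(\cP\,|\,\sigma)$ count the linear extensions of $\cP$ that agree with $\sigma$, so that $e(\cP)=\sum_\sigma e(\cP\,|\,\sigma)$.

We give gap $g$ a variable $x_g$. For each component $Z$ of the cover graph without $C$, define
\[
Q_Z=\sum_{\tau}\ \prod_{g=1}^m\frac{x_g^{d_g(\tau)}}{d_g(\tau)!}.
\]
Here $\tau$ ranges over the linear extensions of $\cP[C\cup Z]$ that agree with $\sigma$, and $d_g(\tau)$ is the number of elements of $Z$ that $\tau$ puts in gap $g$. The polynomial $Q_Z$ is homogeneous of degree $|Z|$. Let $\Lambda$ be the linear map on polynomials given by $\Lambda(x^d)=\prod_g d_g!$.

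\begin{lemma}\label{lem:insert}
$e(\cP\,|\,\sigma)=\Lambda\big(\prod_Z Q_Z\big)$.
\end{lemma}

\begin{proof}
An ordering of $X$ is a linear extension as soon as it respects all edges of the cover graph. Each edge lies within $C$ or within a single set $C\cup Z$. So an ordering that agrees with $\sigma$ is a linear extension exactly if, for every $Z$, its restriction $\tau_Z$ to $C\cup Z$ is a linear extension of $\cP[C\cup Z]$.

Fix all the $\tau_Z$. The orderings with these restrictions arise by shuffling, in each gap, the sequences that the $\tau_Z$ put there. Their number is
\[
\prod_{g=1}^m\frac{\big(\sum_Z d_g(\tau_Z)\big)!}{\prod_Z d_g(\tau_Z)!}.
\]
This is $\Lambda$ applied to the product of the corresponding terms of the $Q_Z$. Summing over the $\tau_Z$ gives the claim.
\end{proof}

Lemma~\ref{lem:insert} gives a baseline algorithm: for each $\sigma$, multiply out the product and apply $\Lambda$. The product can have $n^{\Theta(|C|)}$ monomials, so the task is to evaluate $\Lambda$ without listing them. We do this for a vertex cover in \S\,\ref{sec:vc}, analyze the running time in \S\,\ref{sec:time}, and treat small components in \S\,\ref{sec:vi}.

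\section{Excluding an independent set}\label{sec:vc}

Let $C$ be a vertex cover of the cover graph with $|C|=k$. Then $m=k+1$, and every component $Z$ is a single element $u\in B$.

Fix $\sigma$. Let $i(u)$ be the largest index $i$ with $v_i\prec u$, or $0$ if there is none. Let $j(u)$ be the smallest index $j$ with $u\prec v_j$, or $m$ if there is none. By transitivity, $i(u)<j(u)$. The element $u$ may occupy exactly the gaps $i(u)+1,\dots,j(u)$. With $t_0=0$ and $t_j=x_1+\dots+x_j$, we thus have
\begin{equation}\label{eq:flip}
Q_{\{u\}}=t_{j(u)}-t_{i(u)}.
\end{equation}
Since $t_j$ stands for the positions before $v_j$, this is the identity of Kozma and Tan in polynomial form.

\subsection{Turning constraints into edges}

We consider multigraphs $G$ on the nodes $0,1,\dots,m$, given by a multiplicity $a_f\ge0$ for each pair $f=ij$ with $i<j$. Let
\[
\ell_{ij}=t_j-t_i\qquad\text{and}\qquad p_G=\prod_f \ell_f^{\,a_f}.
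\]
Sums and differences of multigraphs are taken on the multiplicities. A \emph{forest of $G$} is an acyclic set $F$ of pairs that have positive multiplicity in $G$, so parallel edges are not distinguished. Then $G-F$ is again a multigraph.

Let $G_\sigma$ have one edge $i(u)j(u)$ for every $u\in B$. By Lemma~\ref{lem:insert} and~\eqref{eq:flip}, we have $e(\cP\,|\,\sigma)=\Lambda(p_{G_\sigma})$. Let $R$ be the path $0,1,\dots,m$, and note that $p_R=x_1\cdots x_m$.

We perturb the problem in two ways, both controlled by an integer $y\ge1$. We add $y$ copies of $R$ to the multigraph, and we give the gaps distinct weights $\beta_g=1+gy$. Define the linear map $\Lambda_y$ and the \emph{value} of a multigraph by
\[
\Lambda_y(x^d)=\prod_{g=1}^m d_g!\,\beta_g^{\,d_g+1},\qquad \val{G}=\Lambda_y(p_G).
\]
The value depends on $y$, which we omit from the notation. The next lemma undoes the perturbation.

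\begin{lemma}\label{lem:perturb}
There is a polynomial $\Phi$ of degree at most $2|B|$ with $\Phi(0)=e(\cP\,|\,\sigma)$, and $\Phi(y)=\val{G_\sigma+yR}/\val{yR}$ for all integers $y\ge1$.
\end{lemma}

\begin{proof}
Write $p_{G_\sigma}=\sum_d h_dx^d$, where $|d|=|B|$ in every term. Adding $yR$ raises every exponent by $y$, so
\[
\frac{\val{G_\sigma+yR}}{\val{yR}}=\sum_d h_d\prod_{g=1}^m (y+1)(y+2)\cdots(y+d_g)\,(1+gy)^{d_g}.
\]
The right side is a polynomial in $y$ of degree at most $2|B|$. At $y=0$ it equals $\Lambda(p_{G_\sigma})$.
\end{proof}

\subsection{Reducing to spanning trees}

Call $G$ \emph{padded} if every edge of $R$ has multiplicity at least $2$ in $G$. We will build a padded multigraph edge by edge, keeping the values $\val{G-T}$ for all spanning trees $T$ of $G$. Two lemmas allow us to update these values. The first passes from the trees of the new multigraph to forests of the old one.

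\begin{lemma}\label{lem:tree}
Let $G'=G+ij$ with $i<j$, and let $T$ be a spanning tree of $G'$. If $ij\in T$, then $\val{G'-T}=\val{G-(T-ij)}$. Otherwise, let $i=i_0,i_1,\dots,i_s=j$ be the path in $T$, and let $f_r$ be the edge between $i_{r-1}$ and $i_r$. Then
\[
\val{G'-T}=\sum_{r=1}^s\sgn(i_r-i_{r-1})\,\val{G-(T-f_r)}.
\]
In both cases, the forests on the right are spanning forests of $G$ with two components.
\end{lemma}

\begin{proof}
In the first case, $G'-T$ and $G-(T-ij)$ are the same multigraph. In the second case, $T$ is a spanning tree of $G$, and $p_{G'-T}=\ell_{ij}\,p_{G-T}$. Telescoping gives $\ell_{ij}=\sum_r\sgn(i_r-i_{r-1})\,\ell_{f_r}$, and $\ell_{f_r}\,p_{G-T}=p_{G-(T-f_r)}$. It remains to apply $\Lambda_y$.
\end{proof}

The second lemma passes from these forests back to trees. For a nonempty set $A\subseteq\{1,\dots,m\}$, let
\[
c(A)=\sum_{g\in A}\Big(\frac1{\beta_g}-\frac1{\beta_{g+1}}\Big),\qquad\text{where }\frac1{\beta_{m+1}}\text{ is read as }0.
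\]
Since $0<\beta_1<\dots<\beta_m$, we have $c(A)>0$. This is the purpose of the weights: with all $\beta_g=1$, the quantity $c(A)$ would vanish whenever $m\notin A$.

\begin{lemma}\label{lem:forest}
Let $G$ be padded, and let $F$ be a spanning forest of $G$ with two components. Let $A$ be the node set of the component that does not contain $0$. Then
\begin{equation}\label{eq:forest}
\val{G-F}=\frac1{c(A)}\sum_{ij}\big([j\in A]-[i\in A]\big)\,a_{ij}\,\val{G-(F+ij)},
\end{equation}
where the sum is over the pairs $i<j$ with $a_{ij}\ge1$ and exactly one end in $A$. For each such pair, $F+ij$ is a spanning tree of $G$.
\end{lemma}

\begin{proof}
The last statement is clear. Consider the differential operator
\[
\partial=\sum_{g=1}^m\big([g\in A]-[g-1\in A]\big)\frac{\partial}{\partial x_g}.
\]
We compute $\Lambda_y(\partial p_{G-F})$ in two ways.

Since $0\notin A$, telescoping gives $\partial t_j=[j\in A]$, and hence $\partial\ell_{ij}=[j\in A]-[i\in A]$. This is zero unless $ij$ has exactly one end in $A$. Such a pair is not in $F$, so it has multiplicity $a_{ij}$ in $G-F$. By the product rule, $\Lambda_y(\partial p_{G-F})$ is the sum in~\eqref{eq:forest}.

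On the other hand, $G$ is padded, so $p_{G-F}$ is divisible by $x_1\cdots x_m$. For a monomial $x^d$ with $d_g\ge1$, the definition of $\Lambda_y$ gives $\Lambda_y(\partial x^d/\partial x_g)=\Lambda_y(x^d)/\beta_g$. Therefore
\[
\Lambda_y(\partial p_{G-F})=\sum_{g=1}^m\frac{[g\in A]-[g-1\in A]}{\beta_g}\,\val{G-F}=c(A)\,\val{G-F}.\qedhere
\]
\end{proof}

\subsection{The algorithm}

Algorithm~\ref{alg:count} combines the three lemmas. It maintains a table $V$, indexed by the spanning trees of the current multigraph.

\begin{algorithm}[h]
\caption{Counting linear extensions, given a small vertex cover}\label{alg:count}
\begin{algorithmic}[1]
\Function{AddEdge}{$V,G,f$}
  \For{each spanning tree $T$ of $G+f$}
    \State express $\val{G+f-T}$ by values $\val{G-F}$ \Comment{Lemma~\ref{lem:tree}}
    \State compute these values from the entries of $V$ \Comment{Lemma~\ref{lem:forest}}
    \State $V'[T]\gets\val{G+f-T}$
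  \EndFor
  \State \Return $V'$
\EndFunction
\Statex
\Function{Count}{$\cP$}
  \State $C\gets$ a minimum vertex cover of the cover graph; \ $\mathit{total}\gets0$
  \For{each linear extension $\sigma$ of $\cP[C]$}
    \For{$y=1,\dots,2|B|+1$}
      \State $G\gets(y+1)R$; \ $V\gets$ the table with the one entry $V[R]=\val{yR}=\prod_g y!\,\beta_g^{\,y+1}$
      \For{each edge $f$ of $G_\sigma$, with multiplicity}
        \State $V\gets\textproc{AddEdge}(V,G,f)$; \ $G\gets G+f$
      \EndFor
      \State $\Phi(y)\gets V[R]/\val{yR}$
    \EndFor
    \State interpolate $\Phi$; \ $\mathit{total}\gets\mathit{total}+\Phi(0)$
  \EndFor
  \State \Return $\mathit{total}$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
\textsc{Count} returns $e(\cP)$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and $y$. We claim that $G$ is always padded, and that $V[T]=\val{G-T}$ for every spanning tree $T$ of $G$. This holds initially, since $y+1\ge2$ and $R$ is the only spanning tree of $(y+1)R$. It is preserved by Lemmas~\ref{lem:tree} and~\ref{lem:forest}. At the end $G=G_\sigma+(y+1)R$, so $V[R]=\val{G_\sigma+yR}$. By Lemma~\ref{lem:perturb}, the interpolation yields $e(\cP\,|\,\sigma)$.
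\end{proof}

\section{Running time analysis}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
A minimum vertex cover is found in time $2^kn^{\fO(1)}$ by branching on edges. There are at most $k!$ orders $\sigma$, and each leads to $\fO(n^2)$ calls of \textsc{AddEdge}. By Cayley's formula, a table has at most $(k+2)^k=\fO(k^k)$ entries. Each entry is computed from polynomially many entries of the previous table.

It remains to bound the size of the numbers. Every value that occurs is $\Lambda_y(p)$ for a polynomial $p$ of degree $\fO(n^2)$. The coefficients of $p$ are nonnegative integers with sum at most $m^{|B|}$. As $\beta_g=\fO(n^2)$, these values are integers with $\fO(n^2\log n)$ bits. The rationals $c(A)$ also have polynomial size. The total time is thus $k!\,(k+2)^kn^{\fO(1)}\le k^{2k}n^{\fO(1)}$, and correctness is Lemma~\ref{lem:correct}.
\end{proof}

\paragraph{Modular width.}
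A set $Y\subseteq X$ is a \emph{module} if each element outside $Y$ is below all of $Y$, above all of $Y$, or incomparable to all of $Y$. The \emph{modular width} is the least $k\ge2$ such that $\cP$ can be reduced to singletons by recursively partitioning it into at most $k$ modules. Such a recursive partition is obtained in polynomial time from the substitution decomposition~\cite{Moh89}.

\begin{corollary}\label{cor:mw}
If $\cP$ has modular width $k$, then $e(\cP)$ can be computed in time $k^{\fO(k)}n^{\fO(1)}$.
\end{corollary}

\begin{proof}
In a linear extension, the elements of a module $Y$ can be permuted among their positions without violating any relation with an element outside $Y$. Hence $e(\cP)/e(\cP[Y])$ does not change when we replace the order inside $Y$ by another one.

Partition $\cP$ into at most $k$ modules $Y$, and compute each $e(\cP[Y])$ recursively. Form $\cP'$ by replacing the order on each $Y$ with $|Y|\ge2$ by a least element, a greatest element, and an antichain of size $|Y|-2$ between them. Then
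\[
e(\cP)=e(\cP')\prod_{|Y|\ge2}\frac{e(\cP[Y])}{(|Y|-2)!}.
\]
In the cover graph of $\cP'$, an antichain element is adjacent only to the least and the greatest element of its own module. So this graph has a vertex cover of size at most $2k$, and Theorem~\ref{thm:vc} applies. The recursion has $\fO(n)$ calls.
\end{proof}

\section{Algorithm for vertex integrity}\label{sec:vi}

For larger components, $Q_Z$ need not be a product of linear forms, so spanning trees no longer help. However, only few distinct polynomials $Q_Z$ occur. This lets us reduce the problem to finding one coefficient of a power series in few variables.

\subsection{Computing a single coefficient}

The idea is to slide a small block of coefficients from the origin to the desired monomial. To keep the block small, we add a high power of each variable. A perturbation of this kind was used by Harvey~\cite{Har15} to compute coefficients of powers of a polynomial, in the context of zeta functions. We give a full proof of the version that we need. Let $\|W\|$ be the sum of the absolute values of the coefficients of $W$.

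\begin{lemma}\label{lem:coeff}
Let $W\in\mathbb Z[z_1,\dots,z_d]$ be nonzero, with no constant term and of degree less than $D$. For $a\in\mathbb N^d$, the coefficient of $z^a$ in $\exp(W)$ can be computed in time $D^{\fO(d)}(2+|a|+\log\|W\|)^{\fO(1)}$.
\end{lemma}

\begin{proof}
Write $W=\sum_b w_bz^b$, and let $W_\varepsilon=W+\varepsilon\sum_i z_i^D$. For $v\in\mathbb Z^d$, let $\gamma(v)$ be the coefficient of $z^v$ in $\exp(W_\varepsilon)$, which is $0$ if $v$ has a negative entry. The coefficient $\gamma(a)$ is a polynomial in $\varepsilon$ of degree at most $|a|$. It therefore suffices to compute it for $\varepsilon=1,\dots,|a|+1$, and to interpolate at $\varepsilon=0$.

Fix such an $\varepsilon$, and let $\mathbf e_i$ be the $i$-th unit vector. Applying $z_i\,\partial/\partial z_i$ to $\exp(W_\varepsilon)$ and comparing coefficients gives, for all $v\in\mathbb Z^d$,
\begin{equation}\label{eq:rec}
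v_i\,\gamma(v)=\sum_{b'} b'_i\,w_{b'}\,\gamma(v-b')+\varepsilon D\,\gamma(v-D\mathbf e_i).
\end{equation}
The \emph{block of radius $\rho$ at $u\in\mathbb N^d$} consists of the values $\gamma(u-b)$ for $b\in\mathbb N^d$ with $|b|\le\rho$. Let $\rho=dD$. The block at $u=0$ is known: $\gamma(0)=1$, and all its other values are $0$. We use two operations.

\emph{Enlarging a block.} Given the block of radius $\rho$ at $u$, we compute the block of radius $\rho+D$, in order of increasing $|b|$. If $|b|>\rho$, then $b_i\ge D$ for some $i$. Take~\eqref{eq:rec} with $v=u-b+D\mathbf e_i$, and solve for the last term, which contains $\gamma(u-b)$. Since $W$ has degree less than $D$, all other terms involve values $\gamma(u-b'')$ with $b''\in\mathbb N^d$ and $|b''|<|b|$. These are already known.

\emph{Moving a block.} Given the block of radius $\rho+D$ at $u$, we compute the block of radius $\rho$ at $u+\mathbf e_i$, for any $i$. Let $v=u+\mathbf e_i-b$ with $|b|\le\rho$. If $b_i\ge1$, then $\gamma(v)$ is in the given block. Otherwise $v_i=u_i+1>0$, and we solve~\eqref{eq:rec} for $\gamma(v)$. Each nonzero term on the right involves a value $\gamma(v-b')$ with $b'_i\ge1$ and $|b'|\le D$. This is $\gamma(u-(b+b'-\mathbf e_i))$, which is in the given block.

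After $|a|$ rounds we reach $u=a$. A block has at most $\binom{dD+D+d}{d}=D^{\fO(d)}$ values, and~\eqref{eq:rec} has $D^{\fO(d)}$ terms. Every stored value is a coefficient $\gamma(v)$ with $|v|\le|a|$. So $|a|!\,\gamma(v)$ is an integer of absolute value at most $(|a|+1)!\,(\|W\|+d\varepsilon)^{|a|}$, and the time bound follows.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:vi}]
A core $C$ that witnesses vertex integrity $k$ can be found in time $k^{\fO(k)}n^{\fO(1)}$~\cite{DDH16}. Fix one of the at most $k!$ orders $\sigma$. Each $Q_Z$ can be computed by trying at most $k!$ orderings. It depends only on the labeled poset $\cP[C\cup Z]$, which has at most $k$ elements, so at most $3^{k^2}$ distinct polynomials occur.

Let $Q_1,\dots,Q_r$ be the distinct polynomials among the $k!\,Q_Z$, and let $\mu_1,\dots,\mu_r$ be their multiplicities. They have integer coefficients. By Lemma~\ref{lem:insert}, it suffices to compute $\Lambda(H)$ for
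\[
H=\prod_{j=1}^r Q_j^{\mu_j}=\sum_d h_dx^d,
\]
which is homogeneous of degree $|B|$. Take new variables $z_1,\dots,z_r$, and let $W=\sum_g x_g+\sum_j z_jQ_j$. The coefficient of $z^\mu$ in $\exp(W)$ is $\exp(\sum_g x_g)\,H/\prod_j\mu_j!$. Hence, for an integer $M\ge0$, the coefficient of $z^\mu(x_1\cdots x_m)^M$ in $\exp(W)$ is
\[
\frac{\Psi(M)}{M!^m\prod_j\mu_j!},\qquad\text{where}\quad\Psi(M)=\sum_d h_d\prod_{g=1}^m M(M-1)\cdots(M-d_g+1).
\]
Now $\Psi$ is a polynomial of degree at most $|B|$, and $\Psi(-1)=(-1)^{|B|}\Lambda(H)$. We compute $\Psi(0),\dots,\Psi(|B|)$ by Lemma~\ref{lem:coeff}, and interpolate. The lemma is applied with $D=k+2$, with $m+r=2^{\fO(k^2)}$ variables, and with $|a|=\fO(n^2)$. This gives the stated running time.
\end{proof}

\section{Hardness for treedepth}\label{sec:hard}

We prove Theorem~\ref{thm:hard} in three steps. We encode cliques as solutions of a transportation problem (\S\,\ref{sec:plans}). Modulo a prime, we express the number of solutions as a coefficient of a product of binomials (\S\,\ref{sec:binom}). Finally, we recover this coefficient from numbers of linear extensions (\S\,\ref{sec:posets}).

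Working modulo many primes goes back, in this context, to Brightwell and Winkler~\cite{BW91}. Replicating gadgets and interpolating is also a standard device; see~\cite{ASS26} for recent work on gadget amplification for orderings.

\subsection{Cliques as transportation plans}\label{sec:plans}

A \emph{transportation instance} has $K$ suppliers, each with supply $q$, and $L$ customers, with demands $\beta^*_1,\dots,\beta^*_L$ that sum to $Kq$. For each supplier $i$ and customer $j$, it specifies a set $S_{ij}\subseteq\{0,\dots,q\}$ of allowed amounts, with $0\in S_{ij}$. A \emph{plan} chooses amounts $s_{ij}\in S_{ij}$ so that $\sum_j s_{ij}=q$ for all $i$, and $\sum_i s_{ij}=\beta^*_j$ for all $j$.

Consider a simple graph with vertices $1,\dots,N$, and let $2\le\kappa\le N$. We encode $a\in\{0,\dots,N\}$ as $\varphi(a)=a+(\kappa N+1)a^2$. This is a variant of Behrend's sum-of-squares encoding~\cite{Beh46}; similar encodings are common in W[1]-hardness proofs, e.g.,~\cite{JKMS13}. A sum of at most $\kappa$ codes determines both the sum of the encoded numbers and the sum of their squares. This has two consequences.
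\begin{enumerate}
\item[(i)] If $\varphi(a_1)+\dots+\varphi(a_{\kappa-1})=(\kappa-1)\varphi(a)$, then $\sum_l(a_l-a)^2=0$, so every $a_l$ equals $a$.
\item[(ii)] The sum $\varphi(a)+\varphi(b)$ determines the unordered pair $a,b$.
\end{enumerate}

\begin{lemma}\label{lem:plans}
For every $q>\kappa\varphi(N)$, we can construct in time $q^{\fO(1)}$ a transportation instance with $K=\kappa+\binom\kappa2$ and $L=\binom\kappa2+1$ whose number of plans is $\kappa!$ times the number of $\kappa$-cliques.
\end{lemma}

\begin{proof}
There is a supplier for each index $l\in\{1,\dots,\kappa\}$, and one for each unordered pair $ll'$ of distinct indices. There is a customer of demand $q$ for each pair $ll'$, and one more customer, the \emph{dump}, of demand $\kappa q$. Apart from $0$, the allowed amounts are:
\begin{itemize}
\item from supplier $l$ to a customer $ll'$: the numbers $\varphi(a)$, for vertices $a$;
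\item from supplier $l$ to the dump: the numbers $q-(\kappa-1)\varphi(a)$, for vertices $a$;
\item from supplier $ll'$ to customer $ll'$: the numbers $q-\varphi(a)-\varphi(b)$, for edges $ab$;
\item from supplier $ll'$ to the dump: all of $1,\dots,q$.
\end{itemize}
In any plan, supplier $l$ sends less than $q$ in total to its $\kappa-1$ pair customers. So it sends $q-(\kappa-1)\varphi(a_l)$ to the dump, for some vertex $a_l$. By (i), it then sends exactly $\varphi(a_l)$ to each of its pair customers. Customer $ll'$ needs a further amount $q-\varphi(a_l)-\varphi(a_{l'})>0$ from supplier $ll'$. By (ii), this is allowed exactly if $a_la_{l'}$ is an edge. So $(a_1,\dots,a_\kappa)$ is an ordered clique.

Conversely, an ordered clique determines all these amounts, and supplier $ll'$ must send what it has left to the dump. The demand of the dump is then met, since total supply equals total demand. So each ordered clique gives exactly one plan.
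\end{proof}

\subsection{Products of binomials}\label{sec:binom}

Let $\cL$ be a list of triples $(i,j,s)$, possibly with repetitions, where $1\le i\le K$, $1\le j\le L$, and $s\ge1$. Define the integers $h_{\alpha,\beta}$, for $\alpha\in\mathbb N^K$ and $\beta\in\mathbb N^L$, by
\begin{equation}\label{eq:h}
\prod_{(i,j,s)\in\cL}\Big(1-\big(u_i/t_j\big)^s\Big)=\sum_{\alpha,\beta}h_{\alpha,\beta}\,u^\alpha t^{-\beta}.
\end{equation}
In this section the $u_i$ and $t_j$ are independent variables. Note that $h_{\alpha,\beta}=0$ unless $|\alpha|=|\beta|$. The posets of \S\,\ref{sec:posets} will give us access to the rational numbers
\[
w_\beta=\sum_\alpha\frac{h_{\alpha,\beta}}{(\alpha_1+1)\cdots(\alpha_K+1)}.
\]

\begin{lemma}\label{lem:binom}
Consider a transportation instance in which $p=q+1$ is a prime greater than $K$. In time polynomial in $K$, $L$, and $p$, we can construct a list $\cL$ of at most $KLq^2$ triples, all with $s\le q$, with the following property. The number $p^Kw_{\beta^*}$ has denominator prime to $p$, and is congruent modulo $p$ to the number of plans.
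\end{lemma}

\begin{proof}
Let $f_{ij}(z)=\sum_{s\in S_{ij}}z^s$ and $\alpha^*=(q,\dots,q)$. The number of plans is the coefficient of $u^{\alpha^*}t^{-\beta^*}$ in $\prod_{i,j}f_{ij}(u_i/t_j)$. As $u_i$ has exponent $q$ in this monomial, the coefficient does not change if we add terms of degree greater than $q$ to the $f_{ij}$.

For each $i,j$, we find exponents $\mu_1,\dots,\mu_q\in\{0,\dots,p-1\}$ with
\[
f_{ij}(z)\equiv\prod_{s=1}^q(1-z^s)^{\mu_s}\pmod{p,\ z^{q+1}}.
\]
We choose them in order, starting from the empty product, which agrees with $f_{ij}$ in the constant term. Multiplying the current product by $(1-z^s)^{\mu_s}$ leaves the coefficients of degree less than $s$ unchanged, and lowers the coefficient of $z^s$ by $\mu_s$. So some $\mu_s$ makes this coefficient correct modulo $p$. We put $\mu_s$ copies of $(i,j,s)$ in $\cL$. The number of plans is then congruent to $h_{\alpha^*,\beta^*}$ modulo $p$.

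In each nonzero term of $w_{\beta^*}$, we have $\sum_i(\alpha_i+1)=Kq+K=Kp<p^2$. So each fraction $p/(\alpha_i+1)$, in lowest terms, has denominator prime to $p$. It is congruent to $0$ unless $p$ divides $\alpha_i+1$. If $p$ divides all $K$ of the positive integers $\alpha_i+1$, then they all equal $p$, and $\alpha=\alpha^*$. Hence $p^Kw_{\beta^*}\equiv h_{\alpha^*,\beta^*}\pmod p$.
\end{proof}

\subsection{The posets}\label{sec:posets}

Given $\cL$ and integers $M_0,\dots,M_L\ge0$, let $\cP(\cL,M)$ be the poset generated by the following elements and relations.
\begin{itemize}
\item The \emph{core} consists of $a_1,\dots,a_K$ and $b_0,b_1,\dots,b_L$, with $a_i\prec b_0\prec b_j$ for all $i,j\ge1$.
\item Each triple $(i,j,s)$ in $\cL$ has its own \emph{star}. It consists of a center $v$ with $a_i\prec v\prec b_j$, and of $s-1$ leaves below $v$.
\item For each $j=0,\dots,L$, there are $M_j$ \emph{pendant} elements below $b_j$.
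\end{itemize}
The $a_i$, the leaves, and the pendant elements are minimal, and $b_1,\dots,b_L$ are maximal. The remaining elements, namely $b_0$ and the centers, are pairwise incomparable. So the height is at most three.

Nothing lies below any $a_i$, and only core elements lie above any $b_j$. Hence transitivity through the core creates no relation between two elements outside the core. Deleting the core from the comparability graph therefore leaves the stars and isolated vertices.

\begin{lemma}\label{lem:oracle}
Let $\Delta$ be the sum of $s$ over all triples in $\cL$, and let $\beta^*\in\mathbb N^L$. Given an oracle for \#LE on the posets $\cP(\cL,M)$, we can compute $w_{\beta^*}$ in time polynomial in $K$, $L$, $\Delta$, and $|\beta^*|$.
\end{lemma}

The idea is to let the numbers of pendant elements vary with a parameter $y$. The normalized count is then a rational function of $y$, and only the terms with $\beta=\beta^*$ contribute to its pole of highest order at $y=0$.

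\begin{proof}
Let $\Delta_j$ be the sum of $s$ over the triples with second entry $j$, and let $\Gamma=\Delta+|\beta^*|$. For an integer $y>\Gamma+K$, set
\[
M_0=y-1-K-|\beta^*|,\qquad M_j=y-1-\Delta_j+\beta^*_j\quad(1\le j\le L).
\]
These numbers are nonnegative. Let $\cP_y=\cP(\cL,M)$, and let $n_y$ be its number of elements.

Give the elements independent uniform labels in $[0,1]$. The labels respect the order with probability $e(\cP_y)/n_y!$. Condition on labels $u_i$ for $a_i$ and $t_j$ for $b_j$, with $u_i<t_0<t_j$ for all $i,j\ge1$. The stars and the pendant elements then behave independently. A pendant element of $b_j$ is correctly placed with probability $t_j$, and the star of $(i,j,s)$ with probability
\begin{equation}\label{eq:star}
\int_{u_i}^{t_j}z^{s-1}\,dz=\frac{t_j^s-u_i^s}{s}.
\end{equation}
Let $\rho(y)=\frac{e(\cP_y)}{n_y!}\prod_{(i,j,s)\in\cL}s$. By~\eqref{eq:h} and~\eqref{eq:star},
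\[
\rho(y)=\sum_{\alpha,\beta}h_{\alpha,\beta}\int u^\alpha\,t_0^{M_0}\prod_{j=1}^L t_j^{M_j+\Delta_j-\beta_j}\,du\,dt,
\]
where the integral is over $0<u_i<t_0<t_j<1$. Integrating out the $u_i$ replaces $u^\alpha$ by $t_0^{|\alpha|+K}/\prod_i(\alpha_i+1)$. Put $\eta_0=|\beta|-|\beta^*|$, and $\eta_j=\beta^*_j-\beta_j$ for $j\ge1$. Using $|\alpha|=|\beta|$, we obtain
\[
\rho(y)=\sum_\beta w_\beta\int\prod_{j=0}^L t_j^{\,y-1+\eta_j}\,dt.
\]
We split the domain according to the order $t_{\pi(0)}<\dots<t_{\pi(L)}$, where $\pi$ is one of the $L!$ permutations of $\{0,\dots,L\}$ with $\pi(0)=0$. Integrating from the smallest variable to the largest gives
\begin{equation}\label{eq:rho}
\rho(y)=\sum_\beta w_\beta\sum_\pi\ \prod_{r=0}^L\frac1{(r+1)y+\eta_{\pi(0)}+\dots+\eta_{\pi(r)}}.
\end{equation}
Each partial sum $\eta_{\pi(0)}+\dots+\eta_{\pi(r)}$ is the sum of $\beta_j-\beta^*_j$ over the indices $j$ not yet used. For $w_\beta\ne0$, it is therefore an integer between $-\Gamma$ and $\Gamma$. It follows that
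\[
\Theta(y)=\rho(y)\prod_{r=0}^L\ \prod_{c=-\Gamma}^{\Gamma}\big((r+1)y+c\big)
\]
agrees with a polynomial of degree at most $2\Gamma(L+1)$. We find this polynomial by interpolation, querying the oracle at $2\Gamma(L+1)+1$ consecutive values of $y$, starting from $\Gamma+K+1$.

Now consider the contribution of one pair $\beta,\pi$ in~\eqref{eq:rho} to $\Theta$. If one of its partial sums is nonzero, then the corresponding factor with $c=0$ is not canceled, and the contribution vanishes at $y=0$. All partial sums are zero exactly if $\beta=\beta^*$. Therefore
\[
\Theta(0)=L!\,\big((-1)^\Gamma\,\Gamma!^2\big)^{L+1}\,w_{\beta^*}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from counting $\kappa$-cliques in a graph with $N$ vertices, where $2\le\kappa\le N$. Take the first $\lceil\kappa\log_2N\rceil+1$ primes greater than $\kappa\varphi(N)+1$. By the prime number theorem, they are bounded by a polynomial in $N$. Each is greater than $K=\kappa+\binom\kappa2$.

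For each such prime $p$, apply Lemma~\ref{lem:plans} with $q=p-1$, and then Lemmas~\ref{lem:binom} and~\ref{lem:oracle}. In polynomial time, this gives the number of ordered $\kappa$-cliques modulo $p$. That number is at most $N^\kappa$, which is less than the product of the primes, so the Chinese remainder theorem determines it.

Every queried poset has height at most three, and its core has $K+L+1=\kappa^2+2$ elements. Deleting the core from the comparability graph leaves a disjoint union of stars, so this graph has treedepth at most $\kappa^2+4$.
\end{proof}

For the cover graph, we can now locate the boundary of tractability exactly.

\begin{corollary}\label{cor:dich}
Let $\mathcal G$ be a class of graphs that is closed under subgraphs and disjoint unions. Parameterize \#LE by the least number of vertices whose deletion puts the cover graph in $\mathcal G$. The problem is FPT if the connected graphs in $\mathcal G$ have bounded size, and is \#W[1]-hard otherwise.
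\end{corollary}

\begin{proof}
In the first case, the vertex integrity exceeds the parameter by at most a constant, and Theorem~\ref{thm:vi} applies. In the second case, the connected graphs in $\mathcal G$ have unbounded degree or unbounded diameter. So $\mathcal G$ contains all disjoint unions of stars, or all disjoint unions of paths.

For stars, we use the reduction above. For paths, we arrange the $s-1$ leaves of each star in a chain. Deleting the core from the cover graph then leaves disjoint paths. The probability in~\eqref{eq:star} becomes $(t_j^s-u_i^s)/s!$, and the proof is otherwise unchanged.
\end{proof}

\section{Conclusions}\label{sec:concl}

We showed that \#LE is FPT in the vertex cover number and the vertex integrity, and \#W[1]-hard in the treedepth and the treewidth. Each of these statements holds for both the cover graph and the comparability graph.

Several quantitative questions remain. Algorithm~\ref{alg:count} pays $k^{\Theta(k)}$ twice, once for the orders of the core and once for the spanning trees. Can the dependence on $k$ be reduced to $2^{\fO(k)}$? Can the table be avoided, so that the algorithm runs in polynomial space, like that of Kozma and Tan? For vertex integrity, we do not know whether the doubly exponential bound is necessary. On the hardness side, our posets have height three, and we leave open whether Theorem~\ref{thm:hard} holds for height two.

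\paragraph{AI methodology.}
This paper was written by an AI model, starting from the paper of Kozma and Tan~\cite{KT26}. The algorithms have not been implemented, and the proofs have not been formally verified.

\end{document}
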